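\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\rel}{rel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that nonlocal symmetry begins at five vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A graph has nonlocal symmetry if some winning quantum correlation for its automorphism game is not classical. Roberson and Schmidt proved that the complete graph $K_n$ has nonlocal symmetry exactly when $n\ge5$, and that $K_5$ and its complement are the only graphs on at most five vertices that have it. We give a short proof of this theorem.

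For $K_4$, the difficult case, we write down a classical strategy. It is a random affine permutation of $\Z_2^2$, whose linear part is supplied by Birkhoff's theorem for a $3\times3$ doubly stochastic matrix. For $K_5$ we use five vectors in $\C^3$ and the fact that $(m-1)(m-2)\ge0$ for every integer $m$. Neither argument needs a description of the polytope of classical correlations or an inequality found by computer.
\end{abstract}

\section{Introduction}

The entries of an $n\times n$ quantum permutation matrix can fail to commute as soon as $n\ge4$~\cite{wang}. Such a matrix, together with a tracial state, is a strategy for the automorphism game of $K_n$~\cite{qiso1,qperms}, and one can ask whether the non-commutativity shows in the statistics of the players' answers. Roberson and Schmidt~\cite{RS} gave the name \emph{nonlocal symmetry} to this phenomenon. Their main theorem locates its first occurrence: $K_n$ has nonlocal symmetry if and only if $n\ge5$, and no graph on at most five vertices other than $K_5$ and $\overline{K_5}$ has it.

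The proof in~\cite{RS} is the only one we know of, and most of it concerns $K_4$. Classical correlations are encoded on the edges of the transposition graph of $S_4$. An elimination in a $16\times16$ table shows that their $23$-dimensional span contains all quantum correlations. A family of inequalities, found by computer, is proved to cut out the classical polytope, and these inequalities are verified for quantum correlations by manipulating traces of words of length up to five. For $K_5$, a quantum Latin square of order five is shown to give a $\Z_5$-invariant correlation, and this correlation violates another computer-found inequality, valid for invariant classical correlations.

In this work we replace both arguments. For $K_4$ (Section~\ref{sec:K4}) we start from the Fourier transform over $\Z_2^2$ used by Banica and Bichon~\cite{BB} to identify $S_4^+$ with $SO_{-1}(3)$. It turns a $4\times4$ quantum permutation matrix into a $3\times3$ matrix whose entries commute or anticommute, and we derive the relations that we need from a single identity. The traces of the squared entries form a doubly stochastic matrix, which is essentially the characteristic matrix attached to group invariant correlations in~\cite{RS,AR}. The new step is to decompose this matrix by Birkhoff's theorem, obtaining a random automorphism of $\Z_2^2$, and to follow that automorphism by a suitable random translation. For every extreme tracial state, the resulting permutation has exactly the quantum statistics.

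For $K_5$ (Section~\ref{sec:K5}) we let projections control transpositions, as in the disjoint automorphism construction of~\cite[Section~4.2]{RS}, but we allow the transpositions to overlap. The projections come from a pentagon of successively orthogonal vectors. Such pentagons are familiar from the study of contextuality~\cite{KCBS}, and we borrow the one in~\cite{CBTB}. The obstruction to a classical strategy is the integrality argument behind Padberg's clique inequalities~\cite{padberg}. In Section~\ref{sec:small} we deduce the statement about all graphs on at most five vertices. This last reduction follows~\cite{RS} and is included to make the proof complete. We close with a discussion of the sizes involved.

\section{Background}\label{sec:background}

All graphs are finite and simple. We write $A_G$ for the adjacency matrix of $G$ and $\overline G$ for its complement. For vertices $i$ and $j$, the symbol $\rel(i,j)$ records whether they are equal, adjacent, or neither. We use two textbook results. The Krein--Milman theorem says that a compact convex subset of a locally convex space is the closed convex hull of its extreme points. Birkhoff's theorem says that a nonnegative square matrix with all row and column sums equal to $1$ is a convex combination of permutation matrices.

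\subsection{Quantum permutations}

A \emph{quantum permutation matrix} is a square matrix $U=(u_{ij})$ of projections in a unital $C^*$-algebra such that every row and every column sums to $\one$. It follows that the projections within a row, or within a column, are mutually orthogonal. The algebra $C(S_n^+)$ of the quantum symmetric group~\cite{wang} is universal among $C^*$-algebras generated by the entries of such an $n\times n$ matrix. A state $\tau$ is \emph{tracial} if $\tau(wz)=\tau(zw)$ for all $w,z$. In particular,
\begin{equation}\label{eq:anti}
\tau(wz)=0\quad\text{whenever } wz=-zw.
\end{equation}

\subsection{The automorphism game}

In the $G$-automorphism game, two players who cannot communicate receive vertices $i$ and $j$ and answer with vertices $l$ and $k$. They win if $\rel(i,j)=\rel(l,k)$. The \emph{correlation} of a strategy is the family of probabilities $p(l,k|i,j)$. The set $Q(G)$ of winning quantum correlations consists of the functions
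\begin{equation}\label{eq:quantum}
p(l,k|i,j)=\tau(u_{il}u_{jk}),
\end{equation}
where $U$ is a quantum permutation matrix with $A_GU=UA_G$ and $\tau$ is a tracial state on the algebra of its entries. This is the standard description of winning quantum commuting strategies~\cite{qiso1,qperms,PSSTW}, and it may be taken as the definition here. There is no restriction on the dimension. The set $L(G)\subseteq Q(G)$ of winning classical, or \emph{local}, correlations is the polytope of functions
\begin{equation}\label{eq:local}
p(l,k|i,j)=\Pr[\pi(i)=l,\ \pi(j)=k],
\end{equation}
where $\pi$ is a random automorphism of $G$ with an arbitrary distribution. We abbreviate $Q(K_n)$ and $L(K_n)$ to $Q(n)$ and $L(n)$. Every $n\times n$ quantum permutation matrix commutes with $A_{K_n}$, so $Q(n)$ is obtained by letting $\tau$ range over the tracial states of $C(S_n^+)$.

\begin{definition}[\cite{RS}]
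A graph $G$ has \emph{nonlocal symmetry} if $Q(G)\ne L(G)$.
\end{definition}

We say that a random map $\pi:V(G)\to V(G)$ \emph{simulates} $(U,\tau)$ if the right sides of \eqref{eq:quantum} and \eqref{eq:local} agree. Let $P$ be the random matrix with entries $P_{ij}=\delta_{\pi(i),j}$. By bilinearity, $\pi$ simulates $(U,\tau)$ if and only if
\begin{equation}\label{eq:moments}
\E[f(P)g(P)]=\tau\big(f(U)g(U)\big)
\end{equation}
for all linear forms $f,g$ in the matrix entries, and it is enough to check this on a basis of forms. Taking $g$ to be a row sum shows that also $\E[f(P)]=\tau(f(U))$ in this case.

\begin{remark}\label{rem:pad}
A winning correlation gives probability zero to losing answers, so a simulating map is automatically an automorphism with probability one. Hence locality depends only on $(U,\tau)$ and not on $G$. It is also unaffected by replacing $U$ with $U\oplus I$, where $I$ is an identity matrix. Indeed, a map simulating $U$ extends by fixing the new points, and a permutation simulating $U\oplus I$ must fix them and so can be restricted.
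\end{remark}

\section{Nonlocal symmetry in complete graphs}\label{sec:complete}

By Remark~\ref{rem:pad}, the cases $n=4$ and $n=5$ decide the question for all complete graphs. In the first we construct a random permutation satisfying \eqref{eq:moments}. In the second we give one linear form whose first two moments no random permutation can match.

\subsection{$K_4$ has no nonlocal symmetry}\label{sec:K4}

Label the four vertices by $\Gamma=\Z_2^2$. We call its nonzero elements $1,2,3$, so that the sum of two different ones is the third. Thus \emph{every} permutation of $\{1,2,3\}$ defines an automorphism of $\Gamma$. Put $\ip si=(-1)^{\det(s,i)}$, which is $-1$ if $s$ and $i$ are distinct and nonzero, and is $1$ otherwise. This pairing is symmetric, multiplicative in each argument, and invariant under $\aut(\Gamma)$, and it satisfies $\sum_{s}\ip si=4\delta_{i0}$. The Fourier transform of a $\Gamma\times\Gamma$ matrix $M$ is given by
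\[
\widehat M_{st}=\frac14\sum_{i,j\in\Gamma}\ip si\ip tj M_{ij}.
\]
This transform is its own inverse, so the sixteen forms $M\mapsto\widehat M_{st}$ are a basis.

Let $U$ be the matrix of generators of $C(S_4^+)$ and write $a_{st}=\widehat U_{st}$. These elements are self-adjoint, and the row and column sums of $U$ give $a_{s0}=a_{0s}=\delta_{s0}\one$. The following facts about the other nine are due to Banica and Bichon~\cite[Section~3]{BB}.

\begin{lemma}\label{lem:relations}
The matrix $(a_{st})_{s,t\in\{1,2,3\}}$ has the following properties.
\begin{itemize}
\item[(i)] The squares of the entries in any row or column sum to $\one$.
\item[(ii)] Two entries in different positions anticommute if they share a row or a column, and commute otherwise. Consequently every $a_{st}^2$ is central in $C(S_4^+)$.
\item[(iii)] If $s\ne s'$ and $t\ne t'$, then $a_{s+s',t+t'}=a_{st}a_{s't'}+a_{st'}a_{s't}$.
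\end{itemize}
\end{lemma}

\begin{proof}
Let $r\in\Gamma$ and $t,t'\in\{1,2,3\}$. Summing over $s$ first and then using $u_{ij}u_{ij'}=\delta_{jj'}u_{ij}$, we get
\[
\sum_{s\in\Gamma}a_{st}\,a_{r+s,t'}
=\frac14\sum_{i,j,j'}\ip ri\ip tj\ip{t'}{j'}\,u_{ij}u_{ij'}
=a_{r,t+t'}.
\]
For $r=0$ and $t=t'$ this is (i) for columns. If $r$ is the sum of distinct $s,s'\in\{1,2,3\}$, then only two terms survive on the left, and we obtain
\begin{equation}\label{eq:twoterms}
a_{st}a_{s't'}+a_{s't}a_{st'}=a_{s+s',t+t'}.
\end{equation}
For $t=t'$ the right side is zero, so entries in a column anticommute. The transpose of $U$ is also a quantum permutation matrix. This gives the same statements for rows, and it turns \eqref{eq:twoterms} into (iii). Comparing (iii) with \eqref{eq:twoterms} shows that $a_{st'}$ and $a_{s't}$ commute when $s\ne s'$ and $t\ne t'$. Thus each square commutes with all nine entries, and these generate $C(S_4^+)$.
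\end{proof}

We can now construct the classical strategy.

\begin{theorem}\label{thm:four}
$Q(4)=L(4)$.
\end{theorem}

\begin{proof}
The tracial states of $C(S_4^+)$ form a weak$^*$ compact convex set, on which the correlation \eqref{eq:quantum} depends continuously and affinely. Since $L(4)$ is closed and convex, the Krein--Milman theorem lets us assume that $\tau$ is an extreme point. If $c$ is central and $0\le c\le\one$, then $\tau$ is the sum of the positive tracial functionals $\tau(c\,\cdot)$ and $\tau((\one-c)\,\cdot)$, so by extremality both are multiples of $\tau$. Taking $c=a_{st}^2$ gives
\begin{equation}\label{eq:factor}
\tau(a_{st}^2z)=d_{st}\,\tau(z)\quad\text{for all }z,\qquad\text{where } d_{st}=\tau(a_{st}^2).
\end{equation}

By Lemma~\ref{lem:relations}(i), the matrix $(d_{st})_{s,t\in\{1,2,3\}}$ is doubly stochastic. Birkhoff's theorem therefore gives a random $\sigma\in\aut(\Gamma)$ with $\Pr[\sigma(s)=t]=d_{st}$. Independently of $\sigma$, choose $(x,y)\in\Gamma^2$ with probability $\tau(u_{xy})/4$. We claim that $(U,\tau)$ is simulated by
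\[
\pi(i)=\sigma(i+x)+y,
\]
the affine permutation with linear part $\sigma$ that sends $x$ to $y$.

Since $\ip si=\ip{\sigma(s)}{\sigma(i)}$, the matrix $P$ of $\pi$ has Fourier transform
\[
\widehat P_{st}=\frac14\sum_{i}\ip s{i+x}\ip t{\sigma(i)+y}=\ip sx\ip ty\,\delta_{\sigma(s),t}.
\]
Moreover, $\E[\ip sx\ip ty]=\tau(a_{st})$ by the choice of $(x,y)$. So by \eqref{eq:moments} the claim is that
\begin{equation}\label{eq:goal}
\tau(a_{st}a_{s't'})=\Pr[\sigma(s)=t,\ \sigma(s')=t']\;\tau(a_{s+s',t+t'})
\qquad\text{for all } s,t,s',t'\in\Gamma.
\end{equation}
The key observation is that
\begin{equation}\label{eq:forced}
\tau(a_{st})\ne0\quad\Longrightarrow\quad\Pr[\sigma(s)=t]=1.
\end{equation}
This is trivial if $s$ or $t$ is zero. Otherwise, for $r\notin\{0,t\}$ the elements $a_{sr}$ and $a_{sr}a_{st}$ anticommute, so \eqref{eq:factor} and \eqref{eq:anti} give $d_{sr}\tau(a_{st})=\tau(a_{sr}^2a_{st})=0$. Hence $d_{sr}=0$, which proves \eqref{eq:forced}.

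Suppose first that an index in \eqref{eq:goal} is zero. By symmetry, we may assume that it is $s'$ or $t'$. If just one of these two is zero, then both sides vanish. If both are zero, then \eqref{eq:goal} follows from \eqref{eq:forced}.

Now let all indices be nonzero. If $(s,t)=(s',t')$, then both sides equal $d_{st}$. If the two positions differ but share a row or column, then the left side vanishes by \eqref{eq:anti} and the right side vanishes because $\sigma$ is a bijection. In the remaining case, rename the rows and the columns so that the two entries are $a_{11}$ and $a_{22}$. By Lemma~\ref{lem:relations} we have $a_{22}=a_{11}a_{33}+a_{13}a_{31}$, and $a_{31}$ anticommutes with $a_{11}a_{13}$. Therefore
\[
\tau(a_{11}a_{22})=\tau(a_{11}^2a_{33})+\tau(a_{11}a_{13}a_{31})=d_{11}\,\tau(a_{33})=\Pr[\sigma(1)=1]\,\tau(a_{33}).
\]
This is the right side of \eqref{eq:goal}: either $\tau(a_{33})=0$, or \eqref{eq:forced} gives $\sigma(3)=3$ with probability one, and then $\sigma(1)=1$ forces $\sigma(2)=2$.
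\end{proof}

\subsection{$K_5$ has nonlocal symmetry}\label{sec:K5}

With indices modulo $5$, let $q_i\in M_3(\C)$ be the projection onto the line spanned by $v_i$, where
\[
v_1=(1,-1,1),\quad v_2=(1,1,0),\quad v_3=(0,0,1),\quad v_4=(1,0,0),\quad v_5=(0,1,1).
\]
Define a symmetric $5\times5$ matrix $U$ by
\[
u_{i,i+1}=u_{i+1,i}=q_i,\qquad u_{ii}=\one-q_{i-1}-q_i,
\]
with all other entries zero. Consecutive vectors are orthogonal, so $u_{ii}$ is a projection and $U$ is a quantum permutation matrix. Let $\tr=\frac13\Tr$ be the normalized trace.

\begin{theorem}\label{thm:five}
The correlation of $(U,\tr)$ is not local. Hence $Q(5)\ne L(5)$.
\end{theorem}

\begin{proof}
Let $N=\sum_iu_{i,i+1}=\sum_iq_i$. Then $\Tr(N)=5$, and since $q_iq_{i+1}=0$,
\[
\Tr(N^2)=5+2\sum_{i=1}^5\Tr(q_iq_{i+2})
=5+2\Big(\frac13+\frac12+\frac12+\frac13+\frac14\Big)=\frac{53}{6}.
\]
Suppose that $\pi$ simulates $(U,\tr)$, and let $m=\sum_iP_{i,i+1}$ be the number of $i$ with $\pi(i)=i+1$. Since $m$ is an integer, \eqref{eq:moments} gives the contradiction
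\[
0\le\E[(m-1)(m-2)]=\tr(N^2)-3\tr(N)+2=\frac{53}{18}-5+2=-\frac1{18}.\qedhere
\]
\end{proof}

Together with Remark~\ref{rem:pad}, the two theorems give the first half of the result.

\begin{cor}\label{cor:complete}
We have $Q(n)=L(n)$ for $n\le4$ and $Q(n)\ne L(n)$ for $n\ge5$.
\end{cor}

\section{Nonlocal symmetry of small graphs}\label{sec:small}

To pass to arbitrary graphs on five vertices we need two known lemmas, which we prove for completeness. Part (i) of the first is from~\cite{fulton}, and part (ii) is a standard argument of the kind used in~\cite{schmidt}. The second is essentially the direct sum lemma of~\cite[Section~5.1]{RS}.

\begin{lemma}\label{lem:graph}
Let $U$ be a quantum permutation matrix with $A_GU=UA_G$.
\begin{itemize}
\item[(i)] If $\deg(i)\ne\deg(j)$, then $u_{ij}=0$.
\item[(ii)] If $G$ is $K_2$, $K_3$ or $C_5$, then the entries of $U$ commute.
\end{itemize}
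\end{lemma}

\begin{proof}
Summing row $i$ of $A_GU=UA_G$ gives $\deg(i)\one=\sum_k\deg(k)u_{ik}$. Multiplying by $u_{ij}$ proves (i).

For (ii), multiply the $(i,l)$ entry of $A_GU=UA_G$ by $u_{ij}$ on the left and by $u_{kl}$ on the right. Together with orthogonality in rows and columns, this shows that $u_{ij}u_{kl}=0$ unless $\rel(i,k)=\rel(j,l)$. Now fix $i,k$ and $j\ne j'$. In each of the three graphs, at most one vertex $l$ satisfies $\rel(j,l)=\rel(j',l)=\rel(i,k)$. So the sum $\sum_lu_{ij}u_{kl}u_{ij'}=u_{ij}u_{ij'}=0$ has at most one nonzero term, and therefore has none. It follows that $u_{kl}=\sum_ju_{ij}u_{kl}u_{ij}$, which commutes with every entry of row $i$.
\end{proof}

\begin{lemma}\label{lem:two}
Suppose that the index set $V$ of a quantum permutation matrix $U$ is partitioned into $X$ and $Y$, that the entries in the rows indexed by $X$ all commute, and that the same holds for $Y$. Then the correlation of $(U,\tau)$ is local for every tracial state $\tau$.
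\end{lemma}

\begin{proof}
For a map $\alpha:X\to V$, let $u_\alpha$ be the projection $\prod_{i\in X}u_{i\alpha(i)}$. Since rows sum to $\one$, we have $\sum_\alpha u_\alpha=\one$, and summing only over those $\alpha$ with some prescribed values gives the product of the corresponding entries of $U$. Define $u_\beta$ for $\beta:Y\to V$ in the same way. The numbers $\tau(u_\alpha u_\beta)=\tau(u_\beta u_\alpha u_\beta)$ are nonnegative and sum to $1$. Let $\pi$ agree with $\alpha$ on $X$ and with $\beta$ on $Y$ with this probability. Summing over the pairs $(\alpha,\beta)$ for which $\pi(i)=l$ and $\pi(j)=k$ gives $\tau(u_{il}u_{jk})$, so $\pi$ simulates $(U,\tau)$.
\end{proof}

\begin{theorem}\label{thm:small}
A graph on at most five vertices has nonlocal symmetry if and only if it is $K_5$ or $\overline{K_5}$.
\end{theorem}

\begin{proof}
The graphs $K_5$ and $\overline{K_5}$ have the same automorphism game, so both have nonlocal symmetry by Theorem~\ref{thm:five}. Graphs on at most four vertices have none, by Theorem~\ref{thm:four} and Remark~\ref{rem:pad}. The only other regular graph on five vertices is $C_5$, which is covered by Lemmas~\ref{lem:graph}(ii) and~\ref{lem:two}.

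Finally, let $G$ be a graph on five vertices that is not regular, and let $U$ commute with $A_G$. Separate the vertices of maximum degree from the rest. By Lemma~\ref{lem:graph}(i), this writes $U$ as a direct sum of two quantum permutation matrices. If their sizes are $1$ and $4$, then every correlation of $U$ is local by Theorem~\ref{thm:four} and Remark~\ref{rem:pad}. If their sizes are $2$ and $3$, then each has commuting entries by Lemma~\ref{lem:graph}(ii) for $K_2$ and $K_3$, and Lemma~\ref{lem:two} applies.
\end{proof}

\section{Discussion}

The proof of Theorem~\ref{thm:four} shows what is special about four points. The group $\Z_2^2$ has just three nonzero elements, and this is used twice. It leaves only two terms in \eqref{eq:twoterms}, which produces the anticommutation. It also makes every permutation of the nonzero elements linear, so that Birkhoff's theorem returns automorphisms. Both features are lost for $\Z_2^d$ with $d\ge3$.

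The example in Section~\ref{sec:K5} acts on $\C^3$, whereas the one in~\cite{RS} acts on $\C^5$. Dimension three is the least possible. To see this, take a $5\times5$ quantum permutation matrix over $M_2(\C)$ and join a row to a column whenever their common entry has rank one. Every vertex of this bipartite graph has degree $0$ or $2$, so its edges form disjoint cycles. There are at most two cycles, because each uses at least two rows. Along a cycle the entries alternate between a projection and its complement, and all entries off the cycles are $0$ or $\one$. Taking $X$ to be the set of rows on one cycle (or $X=\emptyset$ if there is none), Lemma~\ref{lem:two} shows that every resulting correlation is local.

\begin{thebibliography}{99}

\bibitem{AR}
Arnbj\"org Soff\'ia \'Arnad\'ottir and David E. Roberson.
\newblock Group invariant quantum Latin squares.
\newblock 2025. arXiv:2501.00196.

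\bibitem{qiso1}
Albert Atserias, Laura Man\v{c}inska, David E. Roberson, Robert \v{S}\'amal, Simone Severini, and Antonios Varvitsiotis.
\newblock Quantum and non-signalling graph isomorphisms.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 136:289--328, 2019.

\bibitem{BB}
Teodor Banica and Julien Bichon.
\newblock Quantum groups acting on 4 points.
\newblock \emph{Journal f\"ur die reine und angewandte Mathematik}, 626:75--114, 2009. arXiv:math/0703118.

\bibitem{CBTB}
Ad\'an Cabello, Piotr Badzi\c{a}g, Marcelo Terra Cunha, and Mohamed Bourennane.
\newblock Simple Hardy-like proof of quantum contextuality.
\newblock \emph{Physical Review Letters}, 111:180404, 2013. arXiv:1310.8330.

\bibitem{fulton}
Melanie Fulton.
\newblock \emph{The quantum automorphism group and undirected trees}.
\newblock PhD thesis, Virginia Polytechnic Institute and State University, 2006.

\bibitem{KCBS}
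Alexander A. Klyachko, M. Ali Can, Sinem Binicio\u{g}lu, and Alexander S. Shumovsky.
\newblock Simple test for hidden variables in spin-1 systems.
\newblock \emph{Physical Review Letters}, 101:020403, 2008.

\bibitem{qperms}
Martino Lupini, Laura Man\v{c}inska, and David E. Roberson.
\newblock Nonlocal games and quantum permutation groups.
\newblock \emph{Journal of Functional Analysis}, 279(5):108592, 2020.

\bibitem{padberg}
Manfred Padberg.
\newblock The Boolean quadric polytope: some characteristics, facets and relatives.
\newblock \emph{Mathematical Programming}, 45:139--172, 1989.

\bibitem{PSSTW}
Vern I. Paulsen, Simone Severini, Daniel Stahlke, Ivan G. Todorov, and Andreas Winter.
\newblock Estimating quantum chromatic numbers.
\newblock \emph{Journal of Functional Analysis}, 270(6):2188--2222, 2016.

\bibitem{RS}
David E. Roberson and Simon Schmidt.
\newblock Quantum symmetry vs nonlocal symmetry.
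\newblock 2020. arXiv:2012.13328.

\bibitem{schmidt}
Simon Schmidt.
\newblock On the quantum symmetry of distance-transitive graphs.
\newblock \emph{Advances in Mathematics}, 368:107150, 2020. arXiv:1906.06537.

\bibitem{wang}
Shuzhou Wang.
\newblock Quantum symmetry groups of finite spaces.
\newblock \emph{Communications in Mathematical Physics}, 195(1):195--211, 1998.

\end{thebibliography}

\end{document}
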